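# Absence of gaps and flat bands up to exponentially high energies for periodic operators with variable leading coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a selfadjoint periodic operator $A=(-\Delta)^p+B$ in $L_2(\mathbb R^d)$, $d\ge2$, $p\ge1$, where $B$ has the same order $2p$ as the main term. Let $B$ be a differential operator whose coefficients have analytic norm at most $\varepsilon$. We prove that below the energy $\exp(c\,\varepsilon^{-1/(2d+2)})$ the spectrum of $A$ has no gaps and is purely absolutely continuous. No symmetry or genericity is assumed. Polynomial lower bounds for the overlap and the lengths of the bands are obtained. We also prove the Bethe–Sommerfeld conjecture, and absolute continuity at all high energies, for analytic pseudodifferential perturbations of arbitrary size that are weaker than the main term only by a sufficiently large power of the logarithm.

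**Mathematics Subject Classification 2020.** Primary 35P05; secondary 35J30, 37J40.

**Keywords.** Periodic operators, Bethe–Sommerfeld conjecture, absolute continuity, resonant normal form.

## Introduction

The subject of this paper is the band spectrum of periodic elliptic operators. General background can be found in the survey [Ku].

### 0.1. Gaps and flat bands

The spectrum of a selfadjoint periodic elliptic operator in $L_2(\mathbb R^d)$ is a union of bands. The Bethe–Sommerfeld conjecture asserts that for $d\ge2$ there are only finitely many gaps. The absolute continuity conjecture asserts that, for second order operators with smooth coefficients, no band is flat, that is, reduces to a point.

For $-\Delta+V$, the first conjecture was proved in low dimensions in [DT, Sk, HM], among others, and in all dimensions by Parnovski [P]; see also [V]. Parnovski and Sobolev [PSo] extended it to $(-\Delta)^p+B$, where $B$ is a periodic pseudodifferential operator of order *strictly less* than $2p$. Their method gains a power of the energy at each step, and so does not apply to variable leading coefficients. The Maxwell system, where this difficulty is also present, is studied in [AGQ].

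The second conjecture goes back to Thomas [T]. For lower order perturbations of $(-\Delta)^p$, flat bands at high energies are excluded by the asymptotics of the density of states in [MPS]. For $-\operatorname{div}g\nabla$, absolute continuity is known if $d=2$ [Mo, ShSo], under a reflection symmetry [Fr], and near the bottom of the spectrum [AKS, DG]. It can fail for Hölder continuous $g$ [Fi]. Recently Fu and Huang [FH] proved it for generic $g$. Their result does not decide whether a given $g$ is exceptional.

Suppose that the leading coefficients differ from constants by $\varepsilon$. An eigenvalue near $\lambda$ is then shifted by as much as $\varepsilon\lambda$. Direct comparison with the unperturbed operator therefore excludes gaps and flat bands only for $\lambda$ below a fixed power of $1/\varepsilon$. For general coefficients and $d\ge3$, we know of no earlier result beyond such a range.

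### 0.2. Main results

Let $d\ge2$, $p\in\mathbb N$, and
$$
A=(-\Delta)^p+\sum_{|\beta|,|\gamma|\le p}D^\beta a_{\beta\gamma}(x)D^\gamma,\qquad a_{\beta\gamma}=\overline{a_{\gamma\beta}},\tag{0.1}
$$
with periodic coefficients. Assume that their Fourier coefficients satisfy $\sum_{\beta,\gamma,n}e^{\sigma_0|n|}|\widehat a_{\beta\gamma}(n)|\le\varepsilon$, where $\sigma_0>0$ is fixed and $\varepsilon$ is small. We prove (Corollary 4.3) that
$$
[\inf\operatorname{spec}A,\Lambda]\subset\operatorname{spec}A,\qquad \Lambda=\exp\bigl(c\,\varepsilon^{-1/(2d+2)}\bigr),\tag{0.2}
$$
and that *the spectrum is purely absolutely continuous on this interval*. After a linear change of variables and a unitary multiplication, this covers the acoustic and Laplace–Beltrami operators for all analytic periodic media close to a homogeneous one.

Theorem 4.1 allows lower order terms of any size and gives quantitative bounds. Theorem 4.2 treats coefficients of finite smoothness $s$. There $\Lambda$ is a power of $1/\varepsilon$ with exponent proportional to $s$.

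The second result concerns all high energies. Let $B$ have an analytic periodic symbol of size
$$
O\bigl(|\xi|^{2p}\log^{-q}|\xi|\bigr),\qquad q>2d+2 .
$$
Then *the spectrum of $(-\Delta)^p+B$ contains a half-line and is purely absolutely continuous on it* (Theorem 5.2). Thus, for analytic symbols, the power gain required in [PSo] can be replaced by a logarithmic one.

We do not settle the two conjectures for a fixed differential operator with variable leading coefficients. For such an operator our results give nothing above $\Lambda$. The exponent in (0.2) is not claimed to be optimal.

### 0.3. Method

We expand $A$ in a direct integral and rescale the energy $\lambda$ to $1$, which introduces the parameter $h=\lambda^{-1/2p}$. A congruence reduces the fibers to bounded perturbations of multiplication by $|\xi|^2$ on a lattice of mesh $h$. About $\log(1/h)$ unitary transformations, each gaining a constant factor, then split the operator into finite blocks with a very small error.

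Several ingredients are borrowed. The normal form and the resonance geometry follow Nekhoroshev [N], with radii chosen as by Pöschel [Pö]. Commutator estimates uniform in $h$ appear in [BV, GP], and Nekhoroshev's geometry was used in spectral theory in [BLM]. Monotonicity of resonant eigenvalues and the search for an isolated non-resonant eigenvalue come from [Sk, V, P, PSo].

Our task is to carry out this program with a small parameter that is only logarithmic in the energy. We define the resonance zones by one maximization problem, and we handle coincidences of non-resonant eigenvalues by convexity.

### 0.4. Plan of the paper

Section 1 contains the abstract theorem on lattice operators. The periodic operators and their fibers are introduced in Section 2. In Section 3 the fibers are reduced to the abstract scheme. Section 4 deals with differential operators, and Section 5 with logarithmically weaker perturbations.

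### 0.5. Notation

Throughout, $d\ge2$ and $D=-i\nabla$. The period lattice is $\Gamma$, its dual is $\widetilde\Gamma$, and $\widetilde\Omega$ is a cell of $\widetilde\Gamma$. We write $\langle\xi,\xi'\rangle=\sum\xi_i\xi_i'$ and $\xi^2=\langle\xi,\xi\rangle$, also for complex vectors. The measure of a set $S$ is $|S|$, and $\mathcal B_R=\{|\xi|\le R\}$. The orthogonal projection onto a subspace $V$ is $P_V$. For a semibounded selfadjoint operator $T$, we denote by $\mu_j(T)$ its $j$-th min-max value. Below the essential spectrum this is the $j$-th eigenvalue.

## 1. Abstract scheme for operators on a lattice

In this section, $C$ and $c$ denote positive constants depending only on $d$ and $\Gamma$.

### 1.1. Symbols

Let $0<h<1$. For $\kappa\in\mathbb R^d$ put $\mathcal L_\kappa=\kappa+h\widetilde\Gamma$. A *symbol* is a family $F=(F_n)_{n\in\widetilde\Gamma}$ of functions on $\mathbb R^d$. It defines the operator $F(\kappa)$ in $\ell_2(\mathcal L_\kappa)$ whose entry in row $\xi+hn/2$ and column $\xi-hn/2$ is $F_n(\xi)$. We call $F$ *symmetric* if $F_{-n}=\overline{F_n}$ on $\mathbb R^d$. Multiplication by $|\xi|^2$ is denoted by $H_0$.

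If the $F_n$ are holomorphic for $|\operatorname{Im}\xi|<r$, we put
$$
\|F\|_{s,r}=\sum_n e^{s|n|}\sup_{|\operatorname{Im}\xi|<r}|F_n(\xi)| .
$$
For $r=0$ the supremum is taken over $\mathbb R^d$, and no smoothness is required. The product of two operators has the symbol
$$
(FG)_n(\xi)=\sum_{l+m=n}F_l(\xi+hm/2)\,G_m(\xi-hl/2).\tag{1.1}
$$
Hence the norms $\|\cdot\|_{s,r}$ are submultiplicative. Also, $\|F(\kappa)\|\le\|F\|_{0,0}$.

**Lemma 1.1.** *Let $LG=ih^{-1}[X,G]$, $0<s'<s$, and $0<r'<r$. Then for $N\ge1$*
$$
\|L^NG\|_{s-s',r-r'}\le N!\,\rho^N\|G\|_{s,r},\qquad \rho=8\|X\|_{s,r}/(s'r').
$$

*Proof.* By (1.1), the term of $[X,G]_n$ with indices $l,m$ is at most
$$
h|m|\sup|\partial X_l|\sup|G_m|+h|l|\sup|X_l|\sup|\partial G_m|,
$$
where $\partial$ denotes differentiation along a real unit vector. We estimate derivatives by Cauchy's inequality, and the factors $|l|,|m|$ by $te^{-at}\le(ea)^{-1}$.

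Pass from $(s-s'/2,\,r-r'/2)$ to $(s-s',\,r-r')$ in $N$ equal steps. At each step the margins available for $X$ are at least $s'/2$ and $r'/2$. For the other factor they are $s'/2N$ and $r'/2N$. So one step multiplies the norm by at most $N\rho/e$. Finally, $N^N\le e^NN!$. ∎

### 1.2. The abstract theorem

We call a family $T(\kappa)$ of semibounded selfadjoint operators *$c$-dispersive* if:

- **(a)** for some $\kappa$, we have $|\mu_j(T(\kappa))|\ge ch^d$ for all $j$;
- **(b)** for some $j,\kappa_+,\kappa_-$, we have $\pm\mu_j(T(\kappa_\pm))\ge ch^{2d}$.

**Condition 1.2.** *The number $\sigma\in(0,1]$ is such that*
$$
\ell:=(2d+1)\log(1/h),\qquad K:=2\ell/\sigma\quad\text{satisfy}\quad K^{d+2}\le1/h .
$$

**Theorem 1.3.** *There exist $c_*,c_1,h_*>0$, depending only on $d$ and $\Gamma$, with the following property. Let $h\le h_*$, let Condition 1.2 hold, and let $F$ be symmetric with*
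$$
\epsilon:=\|F\|_{\sigma,1/K}\le c_*K^{-2d-2}.
$$
*Then the family $H_0-1+F(\kappa)$ is $c_1$-dispersive.*

The proof occupies the rest of the section. With a small $\theta>0$, put
$$
\delta=\theta K^{-d},\quad \alpha=K\delta,\quad \tau=\alpha\ell^{-1/2},\quad r=\tau/K,\quad \eta=e^{-\ell}=h^{2d+1}.
$$
We choose first $\theta$, then $c_*$ with $c_*\theta^{-2}$ small, and finally $h_*$. The constants $C,c$ do not depend on $\theta$. Since $2\ell\le K$, and $K\ge1/\theta$ for small $h$, we have
$$
\frac{\epsilon}{r^2}\le\frac{c_*}{\theta^2},\qquad \frac{\epsilon\ell^2}{\sigma\tau r}\le\frac{c_*}{\theta^2},\qquad hK^2\le\alpha .\tag{1.2}
$$

### 1.3. The normal form

For a symbol $Z$, define $Z^\flat_n(\xi)=Z_n(\xi)$ if $|\langle n,\xi\rangle|\le\alpha$, and $Z^\flat_n(\xi)=0$ otherwise.

**Proposition 1.4.** *There is a symmetric symbol $Z$, with $Z_n=0$ for $|n|>K$, such that*
$$
\sum_n\sup_{\mathbb R^d}|\partial^mZ_n|\le\tfrac1{16},\qquad m=0,1,2,\tag{1.3}
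$$
*for differentiation $\partial$ along any real unit vector. For all $\kappa$ and $j$, the $j$-th eigenvalues of*
$$
H_0+F(\kappa),\qquad G(\kappa):=H_0+Z(\kappa),\qquad G^\flat(\kappa):=H_0+Z^\flat(\kappa)
$$
*differ from one another by at most $\eta$.*

*Proof.* Put $\chi(t)=e^{-t^2/\tau^2}$. For a symmetric symbol $R$, let $R'$ be its part with $|n|\le K$, and set
$$
(\mathcal PR)_n=\chi(\langle n,\xi\rangle)R'_n,\qquad X_n=\frac{1-\chi(\langle n,\xi\rangle)}{2i\langle n,\xi\rangle}R'_n,\qquad X_0=0 .
$$
Both symbols are symmetric. If $|\operatorname{Im}\xi|<r$ and $|n|\le K$, then $|\operatorname{Im}\langle n,\xi\rangle|\le\tau$. Hence $\|\mathcal PR\|\le e\|R\|$ and $\|X\|\le2\|R\|/\tau$ in every norm with strip width at most $r$. Since $[H_0,X]_n=2h\langle n,\xi\rangle X_n$, we have $LH_0=\mathcal PR-R'$.

Let $J=\lceil\ell\rceil$ and $(s_j,r_j)=(1-j/2J)(\sigma,r)$. We show by induction that, for $j\le J$, the operator $H_0+F$ is unitarily equivalent to $H_0+Z^{(j)}+R^{(j)}+E^{(j)}$, where
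$$
Z^{(j)}=\sum_{i<j}\mathcal PR^{(i)},\qquad \|R^{(j)}\|_{s_j,r_j}\le\epsilon e^{-j},\qquad \|E^{(j)}(\kappa)\|\le\epsilon\eta\sum_{i<j}e^{-i}.
$$
Start with $R^{(0)}=F$. Note that these bounds imply $\|Z^{(j)}\|_{s_j,r_j}\le5\epsilon$.

Let $R=R^{(j)}$. The operator norm of $R-R'$ is at most $e^{-\sigma K/2}\epsilon e^{-j}=\epsilon\eta e^{-j}$, and we add this operator to $E^{(j)}$. Now conjugate by the unitary operator $e^{iX/h}$. It preserves $\operatorname{Dom}H_0$, because $X$ is bounded and has finitely many diagonals. The result has the required form with
$$
R^{(j+1)}=\sum_{N\ge1}\frac{L^N}{N!}\bigl(Z^{(j)}+R'\bigr)+\sum_{N\ge1}\frac{L^N}{(N+1)!}\bigl(\mathcal PR-R'\bigr).
$$
Apply Lemma 1.1 with $s'=\sigma/2J$ and $r'=r/2J$. By (1.2), $\rho\le256c_*\theta^{-2}e^{-j}$. Therefore
$$
\|R^{(j+1)}\|_{s_{j+1},r_{j+1}}\le20\rho\epsilon\le\epsilon e^{-j-1},
$$
which completes the induction.

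Put $Z=Z^{(J)}$. Then $\|Z\|_{0,r/2}\le5\epsilon$, so (1.3) follows from Cauchy's inequality and (1.2). The operator $R^{(J)}+E^{(J)}$ has norm at most $3\epsilon\eta$. Since $\chi(t)\le\eta$ for real $|t|>\alpha$, we also have $\|Z-Z^\flat\|_{0,0}\le2\epsilon\eta$. As $5\epsilon\le1$, the min-max principle finishes the proof. ∎

### 1.4. Resonance zones

Let $\mathcal N=\{n\in\widetilde\Gamma:0<|n|\le K\}$. We say that $\xi$ and $\xi+hn$ are *joined* if $n\in\mathcal N$ and $|\langle n,\xi+hn/2\rangle|\le\alpha$. The nonzero off-diagonal entries of $G^\flat$ connect only joined points.

Let $\mathcal V$ be the finite set of subspaces spanned by vectors of $\mathcal N$, including the zero subspace $0$. For $V\in\mathcal V$ of dimension $j$, let $v(V)$ be the least $j$-dimensional volume of a parallelepiped spanned by a basis of $V$ taken from $\mathcal N$. We put $v(0)=1$ and
$$
\delta_V=\frac{(3K)^j\delta}{v(V)},\qquad \Phi_V(\xi)=\delta_V^2-|P_V\xi|^2 .
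$$
Since $c\le v(V)\le K^j$, we have $\delta\le\delta_V\le C\theta\le1/8$.

The *zone* $\Xi_V$ is the set of $\xi$ for which $V$ is the unique maximizer of $\Phi_{V'}(\xi)$ over $V'\in\mathcal V$. The zones are open and disjoint. Their union has full measure, because $\Phi_V-\Phi_{V'}$ is a nonconstant polynomial for $V\ne V'$.

**Proposition 1.5.** *Let $\xi\in\Xi_V$ and $\xi^\perp=\xi-P_V\xi$.*

$1^\circ$. *We have $|P_V\xi|\le\delta_V$, and $|\langle n,\xi\rangle|\ge\frac95\alpha$ for $n\in\mathcal N\setminus V$.*

$2^\circ$. *If $\xi$ is joined to $\xi+hn$, then $n\in V$ and $\xi+hn\in\Xi_V$.*

$3^\circ$. *We have $P_V\xi+t\xi^\perp\in\Xi_V$ for all $t\ge1$.*

$4^\circ$. *The non-resonant zone satisfies $|\mathcal B_4\setminus\Xi_0|\le C\theta$.*

*Proof.* $1^\circ$. We prove this for any maximizer $V$, unique or not. The first bound follows from $\Phi_V\ge\Phi_0>0$.

Let $n\in\mathcal N\setminus V$, $n^\perp=n-P_Vn$, and $V'=V+\mathbb Rn$. Then $v(V')\le v(V)|n^\perp|$, so $\delta_{V'}\ge3K\delta_V/|n^\perp|$. The inequality $\Phi_{V'}\le\Phi_V$ gives
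$$
\langle n,\xi^\perp\rangle^2\ge|n^\perp|^2(\delta_{V'}^2-\delta_V^2)\ge8K^2\delta_V^2 .\tag{1.4}
$$
Hence $|\langle n,\xi\rangle|\ge(\sqrt8-1)K\delta_V\ge\frac95\alpha$.

$2^\circ$. Put $\xi'=\xi+hn$. By (1.2), both $|\langle n,\xi\rangle|$ and $|\langle n,\xi'\rangle|$ are at most $\frac32\alpha$. So every maximizer at either point contains $n$. For all $V'\ni n$, the difference $\Phi_{V'}(\xi)-\Phi_{V'}(\xi')$ equals $|\xi'|^2-|\xi|^2$, which does not depend on $V'$. Thus the two points have the same maximizers.

$3^\circ$. Along this ray, $\Phi_{V'}$ is constant if $V'\subset V$. Otherwise $V'$ contains some $n\in\mathcal N\setminus V$, and (1.4) gives $|P_{V'}\xi^\perp|\ge\delta_V\ge|P_V\xi|$. Then $|P_{V'}(P_V\xi+t\xi^\perp)|$ is nondecreasing for $t\ge1$, so $\Phi_{V'}$ is nonincreasing.

$4^\circ$. The zone with $V=\mathbb R^d$ lies in $\mathcal B_{C\theta}$. Let $1\le j=\dim V\le d-1$. Take a shortest nonzero vector $n$ of the lattice generated by a minimizing basis of $V$. Then $n\in\mathcal N$, and $|n|^j\le Cv(V)$ by Minkowski's theorem. So on $\Xi_V$
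$$
|\langle n,\xi\rangle|/|n|\le\delta_V\le C\delta\,(K/|n|)^{d-1}.
$$
The total measure of these slabs in $\mathcal B_4$ is at most $C\delta K^{d-1}\sum_{n\in\mathcal N}|n|^{1-d}\le C\theta$. ∎

### 1.5. Averaging over the fibers

A *block* is a connected component of the graph of joined points. By Proposition 1.5, the block of $\xi\in\Xi_V$ is a finite subset of $\Xi_V\cap(\xi+V)$. For almost every $\kappa$, the lattice $\mathcal L_\kappa$ lies in the union of the zones, and $G^\flat(\kappa)$ is the orthogonal sum of its restrictions to the blocks.

Let $N_V(I,\kappa)$ be the number of eigenvalues in an interval $I$ contributed by the blocks in $\Xi_V$.

**Proposition 1.6.** *For every interval $I\subset[1/2,3/2]$,*
$$
\int_{h\widetilde\Omega}N_V(I,\kappa)\,d\kappa\le2|I|\,|\Xi_V\cap\mathcal B_4| .
$$

*Proof.* Let $\nu(\xi)$ be the number of eigenvalues in $I$ of the block of $\xi$, divided by the size of that block. Then $N_V(I,\kappa)$ is the sum of $\nu$ over $\mathcal L_\kappa\cap\Xi_V$. So the integral equals $\int_{\Xi_V}\nu\,d\xi$. If $V=\mathbb R^d$, all eigenvalues of the blocks are below $1/2$, and the integral vanishes.

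Otherwise, let $m=d-\dim V$. Write $\xi=y+t\omega$ with $y\in V$, $t>0$, and a unit vector $\omega\in V^\perp$. Then $d\xi=t^{m-1}dt\,d\omega\,dy$. Fix a ray $(y,\omega)$ that meets $\Xi_V$.

For $n\in V$, the condition of being joined does not involve $t$. Hence, at the points of the ray lying in $\Xi_V$, the block has the form $\mathcal C+t\omega$ with a fixed set $\mathcal C\subset V\cap\mathcal B_{1/8}$. Its matrix $M(t)$ is defined for all $t$, using the entries with $n\in V$. By (1.3),
$$
\|M(t)-t^2\|\le\tfrac18,\qquad M'(t)\ge2t-\tfrac1{16}.
$$
So an eigenvalue can lie in $I$ only for $t\in[1/2,2]$. On that interval every ordered eigenvalue increases at a rate of at least $1/2$. Thus the contribution of the ray is at most $2^{m-1}\cdot2|I|$.

If this contribution is nonzero, the ray meets $\Xi_V$ at some $t\le2$. By Proposition 1.5, $3^\circ$, its segment $2\le t\le3$ then lies in $\Xi_V\cap\mathcal B_4$. Since $\int_2^3t^{m-1}dt\ge2^{m-1}$, integration over $y$ and $\omega$ gives the result. ∎

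### 1.6. Non-resonant eigenvalues

A point $\xi\in\Xi_0$ forms a block by itself, with the eigenvalue $f(\xi):=|\xi|^2+Z_0(\xi)$. For $0<\zeta\le1/16$, put
$$
S(\zeta)=\{\xi\in\mathbb R^d:|f(\xi)-1|\le\zeta\}.
$$
By (1.3), the Hessian of $f$ is at least the identity on $\mathbb R^d$. The set $S(\zeta)$ lies in the shell $0.93<|\xi|<1.07$. For $0.9\le|\xi|\le1.1$, the radial derivative of $f$ lies in $[1,3]$.

**Proposition 1.7.** $1^\circ$. *We have $|S(\zeta)\cap\Xi_0|\ge c_0\zeta$, where $c_0>0$ depends only on $d$.*

$2^\circ$. *If $b\in\mathbb R^d$ and $|b|^2\ge2\zeta$, then $|S(\zeta)\cap(S(\zeta)-b)|\le C\zeta^{3/2}/|b|$.*

*Proof.* $1^\circ$. For small $\theta$, Proposition 1.5, $4^\circ$ shows that at least half of the rays from the origin meet $\Xi_0\cap\mathcal B_{1/2}$. By $3^\circ$ of the same proposition, these rays lie in $\Xi_0$ outside $\mathcal B_{1/2}$. Each of them meets $S(\zeta)$ in an interval of length at least $2\zeta/3$.

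$2^\circ$. For $y\perp b$, put
$$
f_y(t)=f(y+tb/|b|),\qquad \psi(y)=\min_t\max\{f_y(t),f_y(t+|b|)\}.
$$
Maxima and partial minima of convex functions are convex. Therefore $\psi(y)-|y|^2/2$ is convex.

The function $f_y(t+|b|)-f_y(t)$ has derivative at least $|b|$, so it has a unique zero $t_0$. By convexity, $f_y\le f_y(t_0)$ on $[t_0,t_0+|b|]$, and $f_y\ge f_y(t_0)$ outside the interior of this interval. In particular, $\psi(y)=f_y(t_0)$.

Let $(y,t)$ belong to the intersection in question. Then $|t-t_0|\le2\zeta/|b|\le|b|$. So one of the points $t$, $t+|b|$ lies in $[t_0,t_0+|b|]$, whence $\psi(y)\ge1-\zeta$. Also $\psi(y)\le1+\zeta$ by the definition of $\psi$.

On any line in $b^\perp$, the strong convexity of $\psi$ bounds the measure of $\{|\psi-1|\le\zeta\}$ by $4\sqrt\zeta$. Since $d-1\ge1$ and $|y|\le2$, the admissible $y$ form a set of measure at most $C\sqrt\zeta$. For each of them, $t$ lies in an interval of length $4\zeta/|b|$. ∎

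### 1.7. Proof of Theorem 1.3

*Property* (a). By Proposition 1.6, the integral over $h\widetilde\Omega$ of the number of eigenvalues of $G^\flat(\kappa)$ in $[1-\zeta,1+\zeta]$ is at most $C\zeta$. For $\zeta=ch^d$ with a small $c$, this is less than $|h\widetilde\Omega|$. So for some $\kappa$ the interval contains no eigenvalue. Since $\eta=o(h^d)$, Proposition 1.4 gives (a).

*Property* (b). Let $\zeta=c_2h^{2d}$ with a small $c_2>0$, and let $I=[1-30\zeta,1+30\zeta]$. For small $h$ we have $\eta\le\zeta$.

Let $\mathcal G$ be the set of $\xi\in S(\zeta)\cap\Xi_0$ such that $\xi+hn\notin S(30\zeta)$ for all nonzero $n\in\widetilde\Gamma$. By Proposition 1.7,
$$
|\mathcal G|\ge c_0\zeta-C\zeta^{3/2}\sum_{0<|n|\le3/h}\frac1{h|n|}\ge c_0\zeta-C\zeta^{3/2}h^{-d}\ge\frac{c_0\zeta}2 .
$$
Distinct points of $\mathcal G$ are incongruent modulo $h\widetilde\Gamma$. Hence the set of $\kappa\in h\widetilde\Omega$ for which $\mathcal L_\kappa$ meets $\mathcal G$ has measure $|\mathcal G|$.

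By Proposition 1.6 and Proposition 1.5, $4^\circ$, the set of $\kappa$ for which some zone with $V\ne0$ contributes an eigenvalue to $I$ has measure at most $C\theta\zeta$. We fix $\theta$ so small that this is less than $c_0\zeta/2$. We obtain $\kappa$ and $\xi\in\mathcal L_\kappa\cap\mathcal G$ such that $f(\xi)$ is the only eigenvalue of $G^\flat(\kappa)$ in $I$, counting multiplicity. Let $j$ be its index.

Put $z=3\zeta\xi/|\xi|$ and $\kappa_\pm=\kappa\pm z$. By Proposition 1.5, $1^\circ$, we have $|\langle n,\xi\pm z\rangle|>\frac32\alpha$ for all $n\in\mathcal N$. So the points $\xi\pm z$ are joined to nothing, and $f(\xi\pm z)$ is an eigenvalue of $G^\flat(\kappa_\pm)$. Moreover,
$$
2\zeta\le\pm\bigl(f(\xi\pm z)-1\bigr)\le10\zeta .\tag{1.5}
$$

It remains to check that this eigenvalue still has index $j$. Identify the spaces $\ell_2(\mathcal L_\kappa)$ by translation. For $|\kappa'-\kappa''|\le1/2$, estimate (1.3) gives
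$$
G(\kappa')+2\le(1+|\kappa'-\kappa''|)\,(G(\kappa'')+2)
$$
in the sense of forms. For $i\ne j$, the number $\mu_i(G(\kappa))$ is at distance at least $29\zeta$ from $1$. It follows that $\mu_i(G(\kappa_\pm))$ is at distance at least $19\zeta$ from $1$, and $\mu_i(G^\flat(\kappa_\pm))$ at distance at least $18\zeta$. By (1.5), $f(\xi\pm z)=\mu_j(G^\flat(\kappa_\pm))$. Proposition 1.4 now gives
$$
\pm\mu_j\bigl(H_0-1+F(\kappa_\pm)\bigr)\ge2\zeta-\eta\ge\zeta .\qquad∎
$$

## 2. Periodic operators in $L_2(\mathbb R^d)$

### 2.1. Two classes of perturbations

We consider $A=(-\Delta)^p+B$, defined by its quadratic form on $H^p(\mathbb R^d)$.

In the first class, $A$ is given by (0.1), with $a_{\beta\gamma}(x)=\sum_{n\in\widetilde\Gamma}\widehat a_{\beta\gamma}(n)e^{i\langle n,x\rangle}$. Given a weight $m(n)\ge1$, we put
$$
\varepsilon=\sum_{|\beta|=|\gamma|=p}\sum_nm(n)|\widehat a_{\beta\gamma}(n)|,\qquad M=\sum_{|\beta|+|\gamma|<2p}\sum_nm(n)|\widehat a_{\beta\gamma}(n)| .\tag{2.1}
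$$
We assume that $\varepsilon\le1/2$ and $M<\infty$. Then the form is closed and semibounded.

In the second class, $B$ is the Weyl quantization of a real symbol $\sum_nb_n(\xi)e^{i\langle n,x\rangle}$, so that
$$
Be^{i\langle\xi,x\rangle}=\sum_nb_n(\xi+n/2)\,e^{i\langle\xi+n,x\rangle}.
$$

**Condition 2.1.** *For some $\tau_0,\sigma_0,M_0>0$ and $q>2d+2$, the functions $b_n$ are holomorphic for $|\operatorname{Im}\xi|<\tau_0(1+|\operatorname{Re}\xi|)$, and in this domain*
$$
|b_n(\xi)|\le M_0e^{-\sigma_0|n|}(1+|\xi|)^{2p}\log^{-q}(2+|\xi|).
$$

Because of the logarithm, such a $B$ has relative form bound zero with respect to $(-\Delta)^p$. An example with $p=1$ is the symbol $\langle g(x)\xi,\xi\rangle\log^{-q}(e+\xi^2)$, where $g$ is any real analytic periodic matrix. Unless it vanishes, its order is not less than $2$.

### 2.2. Fibers and bands

The operator $A$ is unitarily equivalent to the direct integral of its fibers $A(k)$. The fiber $A(k)$ is the restriction of the same expression to the span of the exponentials $e^{i\langle k+n,x\rangle}$, $n\in\widetilde\Gamma$. The fibers have compact resolvent, and their forms depend analytically on $k\in\mathbb R^d$. The eigenvalues $E_j(k)=\mu_j(A(k))$ are continuous. Their ranges are the bands, and the union of the bands is $\operatorname{spec}A$.

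We use two standard facts about such analytic direct integrals [Ku, Section 6], [FS]. The singular continuous spectrum is empty. A number $\lambda$ is an eigenvalue of $A$ only if $\lambda\in\operatorname{spec}A(k)$ for all $k$.

We call an energy $\lambda>0$ *$c$-regular* if:

- $\operatorname{dist}(\lambda,\operatorname{spec}A(k))\ge c\lambda^{1-d/2p}$ for some $k$;
- some band contains the interval $[\lambda-c\lambda^{1-d/p},\,\lambda+c\lambda^{1-d/p}]$.

Then every band containing $\lambda$ has length at least $c\lambda^{1-d/2p}$. *An interval of regular energies lies in the spectrum, and the spectrum is purely absolutely continuous on it.*

## 3. Reduction of the fibers to the abstract scheme

### 3.1. Scaling

Fix $\lambda>1$, and put $h=\lambda^{-1/2p}$ and $\kappa=hk$. Labeling the exponentials by $\xi=h(k+n)$, we regard $A(k)$ as an operator in $\ell_2(\mathcal L_\kappa)$. Let
$$
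w(\xi)=(1+\xi^2)^{-1/2},\qquad W(\xi)=w(\xi)\Bigl(\sum_{j=0}^{p-1}(\xi^2)^j\Bigr)^{-1/2}.
$$
In a strip $|\operatorname{Im}\xi|<r_0$, where $r_0=r_0(p)>0$, these functions are holomorphic. Their moduli there are comparable to $(1+|\xi|)^{-1}$ and $(1+|\xi|)^{-p}$, respectively.

On $\mathbb R^d$ we have $W\le1$ and $W^2(|\xi|^{2p}-1)=1-2w^2$. Thus, in the sense of forms,
$$
\mathcal T(\kappa):=W\bigl(\lambda^{-1}A(k)-1\bigr)W=1-2w^2+Y(\kappa),\qquad Y=\lambda^{-1}WBW.\tag{3.1}
$$
The symbol $Y$ is symmetric. With $\xi_\pm=\xi\pm hn/2$, for the two classes it is given by
$$
Y_n(\xi)=W(\xi_+)W(\xi_-)\sum_{\beta,\gamma}h^{2p-|\beta|-|\gamma|}\,\widehat a_{\beta\gamma}(n)\,\xi_+^\beta\xi_-^\gamma,\tag{3.2}
$$
$$
Y_n(\xi)=W(\xi_+)W(\xi_-)\,h^{2p}b_n(\xi/h).\tag{3.3}
$$

**Proposition 3.1.** *If the family (3.1) is $c$-dispersive, then $\lambda$ is $c$-regular.*

*Proof.* The operator $W$ maps $\ell_2$ bijectively onto the form domain of $A(k)$, and $\|Wv\|\le\|v\|$. By the min-max principle, $\pm\mu_j(\mathcal T(\kappa))\ge\zeta>0$ implies $\pm(E_j(k)-\lambda)\ge\zeta\lambda$. It remains to use (a), (b), and the continuity of $E_j$. ∎

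### 3.2. Passing to a bounded perturbation of $H_0$

**Proposition 3.2.** *There is $c_{**}>0$, depending only on $d$ and $\Gamma$, with the following property. Let $h\le h_*$, let Condition 1.2 hold, and let $Y$ be any symmetric symbol with*
$$
\|Y\|_{2\sigma,1/K}\le c_{**}K^{-2d-2}.\tag{3.4}
$$
*Then the family $1-2w^2+Y(\kappa)$ is $(c_1/8)$-dispersive.*

*Proof.* Define $U=(1+Y)^{-1/2}$ by its power series. It is symmetric, and $\|U-1\|_{2\sigma,1/K}\le C\|Y\|_{2\sigma,1/K}$. Put $Q=wUw^{-1}$, so that $Q^*=w^{-1}Uw$.

Since $h\le\sigma$, we have $|w(\xi_\pm)/w(\xi_\mp)|\le C(1+h|n|)\le Ce^{\sigma|n|}$. Hence the symmetric symbol $F=2(1-Q^*Q)$ satisfies
$$
\|F\|_{\sigma,1/K}\le C\|Y\|_{2\sigma,1/K}.
$$
For small $c_{**}$, Theorem 1.3 applies to $F$.

The map $u\mapsto v=Uw^{-1}u$ is a bijection of the form domain of $H_0$ onto $\ell_2$. We have
$$
\bigl((1-2w^2+Y)v,v\bigr)=\|w^{-1}u\|^2-2\|Qu\|^2=:\mathfrak t[u],
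$$
and $\mathfrak t$ is the form of $H_0-1+F$. Moreover,
$$
\|v\|^2\le2\|w^{-1}u\|^2\le2\bigl(\mathfrak t[u]+3\|u\|^2\bigr).
$$
Therefore, for $0<\zeta\le1$, the inequality $\pm\mathfrak t[u]\ge\zeta\|u\|^2$ implies $\pm\mathfrak t[u]\ge\zeta\|v\|^2/8$. The min-max principle transfers (a) and (b). ∎

**Remark 3.3.** Suppose that the min-max values of a $c$-dispersive family change by at most $h^{2d+1}$. For small $h$, the new family is $(c/2)$-dispersive. This applies to any selfadjoint perturbation of norm at most $h^{2d+1}$.

## 4. Differential operators with variable leading coefficients

### 4.1. Analytic coefficients

**Theorem 4.1.** *Let $A$ be the operator (0.1). Define $\varepsilon\le1/2$ and $M$ by (2.1) with $m(n)=e^{\sigma_0|n|}$, $\sigma_0>0$. There exist $c>0$, depending only on $d,p,\Gamma,\sigma_0$, and $\lambda_0$, depending also on an upper bound for $M$, such that every energy in the range*
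$$
\lambda_0\le\lambda\le\exp\bigl(c\,\varepsilon^{-1/(2d+2)}\bigr)
$$
*is $c$-regular. In particular, this range contains no gaps, and the spectrum in it is purely absolutely continuous.*

*Proof.* Take $\sigma=\min\{1,\sigma_0/2\}$. Then $K$ is a constant multiple of $\log\lambda$. For large $\lambda$, Condition 1.2 holds and $1/K\le r_0$. The functions $W(\xi)\xi^\beta$ with $|\beta|\le p$ are bounded in the strip, so (3.2) gives
$$
\|Y\|_{2\sigma,r_0}\le C(\varepsilon+Mh).
$$
If $c$ is small and $\lambda_0$ is large, (3.4) holds in the stated range. Apply Propositions 3.2 and 3.1. ∎

### 4.2. Coefficients of finite smoothness

**Theorem 4.2.** *Let $s\ge s_0:=(2d+1)(2d+3)$. Define $\varepsilon\le1/2$ and $M$ by (2.1) with $m(n)=(1+|n|)^s$. There is $\lambda_0$, depending only on $d,p,\Gamma,s$ and an upper bound for $M$, such that every energy in the range $\lambda_0\le\lambda\le\varepsilon^{-2ps/s_0}$ is $(c_1/16)$-regular.*

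*Proof.* Take $\sigma=h^{(2d+1)/s}$. Then $h\le\sigma^{2d+3}$, and $\varepsilon\le\sigma^{2d+3}$ in the stated range. As $h\to0$ we have $K^{2d+2}=o(\sigma^{-2d-3})$, so Condition 1.2 holds.

The part of $Y$ with $|n|\le1/\sigma$ has norm $\|\cdot\|_{2\sigma,r_0}$ at most $C(1+M)\sigma^{2d+3}$. Hence it satisfies (3.4) for small $h$. The remaining part has operator norm at most $C(\varepsilon+Mh)\sigma^s\le h^{2d+1}$. Apply Proposition 3.2, Remark 3.3, and Proposition 3.1. ∎

For $\varepsilon=0$ there is no upper restriction on $\lambda$. In this case we recover the theorems of [P, PSo] for differential perturbations.

### 4.3. The whole range below the exponential threshold

**Corollary 4.3.** *Let $m(n)=e^{\sigma_0|n|}$, and let both sums in (2.1) be at most $\varepsilon$. If $\varepsilon$ is sufficiently small, depending only on $d,p,\Gamma,\sigma_0$, then (0.2) holds and the spectrum of $A$ is purely absolutely continuous on $(-\infty,\Lambda]$.*

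*Proof.* By Theorem 4.1, it suffices to consider $\lambda\le\lambda_0$, where $\lambda_0$ is now a fixed constant. The eigenvalues $E_j^0(k)$ of the unperturbed fibers are the numbers $|k+n|^{2p}$ arranged in increasing order. By the min-max principle,
$$
|E_j(k)-E_j^0(k)|\le C\varepsilon\,(1+E_j^0(k)).\tag{4.1}
$$
In particular, $A\ge-1$ for small $\varepsilon$.

Every real $\lambda$ lies outside the spectrum of some unperturbed fiber. Cover $[-1,\lambda_0]$ by finitely many closed intervals, each disjoint from the spectrum of one such fiber. By (4.1), these intervals contain no eigenvalues of $A$ for small $\varepsilon$.

Next, every $\lambda>0$ is an interior point of an unperturbed band. Indeed, since $d\ge2$, the sphere $|k|^{2p}=\lambda$ contains a point lying on none of its translates by nonzero vectors of $\widetilde\Gamma$. As $k$ moves radially through this point, a simple eigenvalue crosses $\lambda$.

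The first unperturbed band is $[0,e_0]$ with $e_0>0$. By compactness and (4.1), the bands of $A$ cover $[e_0/2,\lambda_0]$ for small $\varepsilon$. The first band of $A$ covers $[\inf\operatorname{spec}A,e_0/2]$. ∎

## 5. Perturbations of logarithmically lower order

The symbol (3.3) need not be holomorphic in a sufficiently wide strip near $\xi=0$. We first show that this region has a negligible effect. The argument is that of Combes and Thomas [CT].

### 5.1. Removing low frequencies

**Proposition 5.1.** *Let $\widetilde Y$ and $Y''$ be symmetric symbols with $\|\widetilde Y\|_{\sigma,0}+\|Y''\|_{\sigma,0}\le1/20$. Suppose that all nonzero entries of $Y''$ have their row and column in $\mathcal B_{1/2}$. Put*
$$
\mathcal T_t=1-2w^2+\widetilde Y+tY'' .
$$
*Then the values $\mu_j(\mathcal T_0)$ and $\mu_j(\mathcal T_1)$, truncated to $[-1/20,1/20]$, differ by at most $e^{-\sigma/2h}$.*

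*Proof.* For $0\le t\le1$, the essential spectrum of $\mathcal T_t$ lies above $1/2$. Let $\mathcal T_tu=\mu u$ with $\|u\|=1$ and $|\mu|\le1/20$. Put $\varphi(\xi)=\sigma h^{-1}(3/4-|\xi|)_+$.

Since $\varphi$ has Lipschitz constant $\sigma/h$, we have $\|e^\varphi(\widetilde Y+tY'')e^{-\varphi}\|\le1/20$. On $\mathcal B_{3/4}$ we have $|1-2w^2-\mu|\ge1/5$, and outside this ball $\varphi=0$. The eigenvalue equation therefore gives
$$
\|e^\varphi u\|\le1+\tfrac14\|e^\varphi u\| .
$$
Thus the restriction of $u$ to $\mathcal B_{1/2}$ has norm at most $2e^{-\sigma/4h}$, whence $|(Y''u,u)|\le e^{-\sigma/2h}$.

The function $t\mapsto\mu_j(\mathcal T_t)$ is Lipschitz. Almost everywhere on the set where its modulus is less than $1/20$, its derivative equals $(Y''u,u)$ for some such $u$. Integration in $t$ completes the proof. ∎

### 5.2. The Bethe–Sommerfeld property

**Theorem 5.2.** *Let $A=(-\Delta)^p+B$, where $B$ satisfies Condition 2.1. Then all sufficiently large energies are $c$-regular with a fixed $c>0$. In particular, the spectrum of $A$ has only finitely many gaps and is purely absolutely continuous on a half-line.*

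*Proof.* Here constants may depend on $A$. Considering $|\xi|\le\sqrt h$ and $|\xi|\ge\sqrt h$ separately in (3.3), we obtain
$$
|Y_n(\xi)|\le m_n:=Ce^{-\sigma_0|n|/2}\log^{-q}(1/h),\qquad \xi\in\mathbb R^d .
$$
There is a fixed $\tau_1\in(0,1/2]$ with the following property. For every real $\xi$ with $|\xi|\ge1/4$, the function $Y_n(\xi-z)$ is holomorphic and obeys the same bound for $|\operatorname{Re}z_i|,|\operatorname{Im}z_i|\le\tau_1$.

Put $R=(2d+2)\tau_1^{-2}\log(1/h)$ and
$$
\widetilde Y_n=\mathcal K*Y_n,\qquad \mathcal K(z)=\prod_{i=1}^d\frac{\sin Rz_i}{\pi z_i}\,e^{-Rz_i^2}.
$$
The symbol $\widetilde Y$ is symmetric and entire. Each factor of $\mathcal K$ has $L_1$-norm $O(\log R)$ on the lines $|\operatorname{Im}z_i|\le1/R$. Fix $\sigma\le\min\{1,\sigma_0/8\}$ so small that $K\ge R$. Then
$$
\|\widetilde Y\|_{2\sigma,1/K}\le C(\log R)^d\log^{-q}(1/h)=o(K^{-2d-2}),
$$
because $q>2d+2$. By Proposition 3.2, the family $1-2w^2+\widetilde Y$ is $(c_1/8)$-dispersive for small $h$.

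We claim that
$$
|\widetilde Y_n(\xi)-Y_n(\xi)|\le C(\log R)^de^{-R\tau_1^2}m_n,\qquad \xi\in\mathbb R^d,\ |\xi|\ge1/4.\tag{5.1}
$$
The part of the convolution outside the cube $|z_i|\le\tau_1$ obeys this bound because of the Gaussian factor. Inside the cube, we integrate in one variable at a time and split the sine into two exponentials. We move the term with $e^{\pm iRz_i}$ to the boundary of the upper or lower half of the square $|\operatorname{Re}z_i|,|\operatorname{Im}z_i|\le\tau_1$, respectively. On the three sides so obtained, $|e^{\pm iRz_i-Rz_i^2}|\le e^{-R\tau_1^2}$. The residue at $z_i=0$ gives the value of the function at $z_i=0$. This proves (5.1).

Write $Y-\widetilde Y=Y'+Y''$, where $Y''$ is the part with $|\xi|\le1/4$ and $h|n|\le1/2$. For small $h$, the symbols $\widetilde Y$ and $Y''$ satisfy the assumptions of Proposition 5.1. By (5.1) and the exponential decay of $m_n$, we have $\|Y'\|_{0,0}\le h^{2d+1}$.

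Proposition 5.1 and Remark 3.3 now show that the family (3.1) is $(c_1/32)$-dispersive for small $h$. It remains to apply Proposition 3.1. ∎
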